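\documentclass[aps,pra,10pt,amsmath,amssymb,notitlepage,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsthm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\id}{\mathbb I}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Quantum Fisher Information of the Output Field in Squeezed Thermal Baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact formula for the quantum Fisher information (QFI) rate of the field emitted by a finite-dimensional system in a squeezed-thermal bath, when the purification of the bath is inaccessible. The rate is a phase average over the steady states of a Lindblad equation for the system and one mirror copy, with two jump operators and vacuum inputs. The formula holds for any Hamiltonian parameter, under a mixing condition that we prove for every relaxing qubit and for generic systems in any dimension. For a driven qubit we evaluate the integrand in closed form, and find that strong squeezing makes almost all the QFI of the purified environment accessible. We also prove that the homodyne Fisher information rate grows as $e^{2r}$ with the squeezing $r$ at every temperature, as previously observed numerically. At strong squeezing and high temperature, however, it is only a fraction of order $(2\bar n_{\rm th}+1)^{-4}$ of the QFI of the field.
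\end{abstract}

\maketitle

\section{Introduction}

A continuously monitored sensor is read through the field that it emits~\cite{WisemanMilburn}, so its best precision is set by the quantum Fisher information (QFI) of that field. For vacuum inputs and complete access to the outputs, the QFI rate follows from the master equation (ME) of the sensor~\cite{Gammelmark2014,Catana2015,Yang2023}. Microwave experiments depart from this setting, because their inputs contain thermal photons~\cite{Yan2018} and may be squeezed on purpose~\cite{Murch2013}.

O'Connor, Albarelli and Genoni~\cite{OAG} recently showed that homodyne detection in a squeezed-thermal bath is equivalent to a vacuum-input model with one monitored and one unmonitored jump operator. They used this to compute the homodyne Fisher information (FI) of a driven qubit numerically, and observed an $e^{2r}$ enhancement at nonzero temperature. As they point out, the equivalence concerns the record of that particular measurement and does not determine the QFI of the output field. The global QFI that they evaluate instead requires access to the purification of the bath. The replica series of Ref.~\cite{Yang2026}, its Gaussian version~\cite{AlbarelliGenoni}, and the tensor-network bounds of Ref.~\cite{Khan2025} address unmonitored channels. They are formulated for vacuum inputs and do not close this gap.

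Our main result is a vacuum-input model that determines the QFI rate of the physical output, and hence the limit for all measurements on it. The model consists of the system and one mirror copy, and it has two jump operators. It reduces the calculation to steady states of a Lindblad equation and a one-dimensional integral. For the qubit of Ref.~\cite{OAG} we solve the model, prove the $e^{2r}$ scaling of the homodyne FI, and bound the information that homodyne detection misses.

Several ingredients are known. The QFI of a thermal state was related to its dynamical response in Ref.~\cite{Hauke2016}, and the $1/\cosh$ representation that we use was given for density matrices by Ferro and Fagotti~\cite{Ferro}. At zero phase, the mirror ME is a continuous-time version of the diagonal coupling of K\"ummerer and Schwieger~\cite{KS}. Equations of this type also describe two systems driven by two-mode squeezed light~\cite{KrausCirac}. To discard the system we use the information-disturbance principle~\cite{KSW}, in the spirit of the scattering theory of Markov chains~\cite{KM}. To our knowledge, the resulting formula for the output QFI and the bounds on homodyne detection are new.

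Section~\ref{s:model} defines the output field and its QFI. In Sec.~\ref{s:mirror} we derive the mirror ME and state the main result, which Sec.~\ref{s:qubit} applies to frequency estimation. Section~\ref{s:conclusions} lists open questions, and the appendices complete the proofs.

\section{Markovian ME and output field for a squeezed-thermal environment}
\label{s:model}

\subsection{Markovian master equation}

Consider a $d$-level system, with operator algebra $M_d$, coupled through $c$ to a bath with squeezing $re^{i\theta}$ and thermal occupation $n\equiv\bar n_{\rm th}>0$. With $b=\cosh r\,c-e^{i\theta}\sinh r\,c^\dagger$ and $\cD[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the ME is
\begin{equation}
\frac{d\rho}{dt}=\cL\rho=-i[H_\omega,\rho]+\cD[L_1]\rho+\cD[L_2]\rho,\qquad
L_1=\sqrt{\kappa(n+1)}\,b,\quad L_2=-\sqrt{\kappa n}\,b^\dagger .
\end{equation}
The unknown parameter $\omega$ enters only through $H=H_\omega$, which is continuously differentiable. The initial state $\rho_0$ is arbitrary and independent of $\omega$. We use the abbreviations
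\begin{equation}
\mu=2n+1,\qquad \nu=2\sqrt{n(n+1)},\qquad \beta=\ln(1+1/n),
\end{equation}
so that $\mu^2-\nu^2=1$ and $\nu/\mu=\sech(\beta/2)$. The letters $C$ and $\gamma$ denote positive time-independent constants, whose values may change between formulas.

A Lindblad generator is \emph{mixing} if all states relax to the same steady state. We assume that $\cL$ is mixing, with steady state $\rho_{ss}$, and define
\begin{equation}
O=\partial_\omega H-\Tr[\rho_{ss}\partial_\omega H]\,\id,\qquad
Y_t=\int_0^t d\tau\,e^{\tau\cL^\dagger}O,\qquad Y=Y_\infty .
\end{equation}
The global QFI of the system and the purified bath then grows at the rate~\cite{Gammelmark2014,Ilias2022,OAG}
\begin{equation}
f_{\rm global}=4\Tr[\rho_{ss}\{O,Y\}].
\label{eq:global}
\end{equation}

\subsection{The physical output field and its QFI}

The Bogoliubov transformation that maps $c$ to $b$, applied to the field, turns the input into a thermal field $B_t$. It preserves both the form of the coupling and the set of field observables. We represent this field as $B_t=\sqrt{n+1}\,A_{1,t}+\sqrt n\,A_{2,t}^\dagger$, where $A_1$ and $A_2$ act on a Fock space $\Gamma$ with vacuum $\Omega$~\cite{ArakiWoods,Belton}. The joint evolution solves the Hudson--Parthasarathy equation~\cite{HP}
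\begin{equation}
dU_t=\Big[\sqrt\kappa\,(b\,dB_t^\dagger-b^\dagger dB_t)-\Big(iH+\tfrac12\sum_kL_k^\dagger L_k\Big)dt\Big]U_t ,
\end{equation}
whose noise term equals $\sum_k(L_k\,dA_{k,t}^\dagger-L_k^\dagger\,dA_{k,t})$.

A detector has access to $B$, but not to $A_1$ and $A_2$ separately. Let $\cN_I$ be the von Neumann algebra generated by $B$ in the time interval $I$. For an experiment of duration $T$ we write $\cN=\cN_{[0,T]}$ and $\cM=M_d\otimes\cN$, and we take $\Gamma$ to be the Fock space over $[0,T]$. We need two standard facts~\cite{ArakiWoods,HudsonLindsay,Belton}. First, $U_t\in M_d\otimes\cN_{[0,t]}$. Second, $\Omega$ is cyclic and separating for $\cN$, with modular operator $e^{-\beta Q}$, where $Q$ is the number of $A_1$ photons minus the number of $A_2$ photons.

We purify the initial state as $\Psi=\rho_0^{1/2}\otimes\Omega\in M_d\otimes\Gamma$, with the Hilbert--Schmidt product on $M_d$. Its modular operator is
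\begin{equation}
\Delta^z(\xi\otimes\psi)=\rho_0^{z}\,\xi\,\rho_0^{-z}\otimes e^{-z\beta Q}\psi ,
\end{equation}
where powers of $\rho_0$ are taken on its support.

The output field has no density matrix of its own in the white-noise limit, so we use the variational definition of the QFI~\cite{Macieszczak},
\begin{equation}
\cF_{\rm out}(T)=\sup_{X=X^\dagger\in\cN}\big\{2\,\partial_\omega\langle X\rangle_T-\langle X^2\rangle_T\big\},\qquad
\langle X\rangle_T=\langle\Psi,U_T^\dagger XU_T\Psi\rangle .
\label{eq:def}
\end{equation}
This is the supremum of the FI over all measurements of the output, including adaptive, non-Gaussian and collective ones, without feedback on the system. Replacing $\cN$ by $\cM$ defines the QFI $\cF_{\rm joint}(T)$ of the output together with the system. In particular, the homodyne FI satisfies $\cF_{\rm hom}\le\cF_{\rm out}\le\cF_{\rm joint}$.

\section{A vacuum-input model for the QFI of a squeezed-thermal output}
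\label{s:mirror}

We first express $\cF_{\rm joint}$ through a finite-dimensional Lindblad equation, and then show that the system can be discarded. Put $j_t(X)=U_t^\dagger XU_t$. By Duhamel's formula, and up to an irrelevant phase, $\partial_\omega U_T=-iU_TG_T$ with $G_T=\int_0^Tdt\,j_t(O)$. Appendix~\ref{a:modular} shows that
\begin{equation}
\cF_{\rm joint}(T)=4\|G_T\Psi\|^2-4\int_{-\infty}^\infty\frac{ds}{\cosh\pi s}\,\langle G_T\Psi,\Delta^{1/2-is}G_T\Psi\rangle .
\label{eq:modular}
\end{equation}

To evaluate the second term, we expand $j_t(X)\Psi$ in photon records. The quantum It\^o rule gives
\begin{equation}
dj_t(X)\Psi=j_t(\cL^\dagger X)\Psi\,dt+\sum_k j_t(\mathcal R_kX)\,dA_{k,t}^\dagger\Psi,\qquad \mathcal R_kX=[X,L_k].
\end{equation}
A record is a list $\zeta=(t_1,k_1;\dots;t_m,k_m)$ with $0<t_1<\dots<t_m<t$ and $k_j\in\{1,2\}$. We write $q(\zeta)$ for the value of $Q$ on $|\zeta\rangle$, and $\int d\zeta$ for the sum over $m\ge0$ and the channels together with the integral over the times. Iterating the equation above yields
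\begin{equation}
j_t(X)\Psi=\int d\zeta\;X_t(\zeta)\rho_0^{1/2}\otimes|\zeta\rangle,\qquad
X_t(\zeta)=e^{t_1\cL^\dagger}\mathcal R_{k_1}e^{(t_2-t_1)\cL^\dagger}\cdots\mathcal R_{k_m}e^{(t-t_m)\cL^\dagger}X .
\label{eq:chaos}
\end{equation}
The $m$-photon component has squared norm at most $\|X\|^2(Ct)^m/m!$, so this series and those below converge. It follows that
\begin{equation}
\langle j_t(Z)\Psi,\Delta^{1/2-is}j_t(X)\Psi\rangle
=\int d\zeta\;e^{(-1/2+is)\beta q(\zeta)}\,\langle\psi_s|X_t(\zeta)\otimes\overline{Z_t(\zeta)}|\psi_s\rangle .
\label{eq:dyson}
\end{equation}
Here the bar denotes complex conjugation in a fixed basis, and $|\psi_s\rangle=\sum_{jk}(\rho_0^{1/2+is})_{jk}|j,k\rangle$ is a unit vector.

The modular weights make the two channels equally strong, since $(n+1)e^{-\beta/2}=ne^{\beta/2}=\nu/2$. Equation~\eqref{eq:dyson} is therefore the Dyson series of $\langle\psi_s|e^{t\cT^\dagger_{\beta s}}(X\otimes\bar Z)|\psi_s\rangle$, where
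\begin{equation}
\cT_\phi^\dagger(X\otimes\bar Z)=\cL^\dagger X\otimes\bar Z+X\otimes\overline{\cL^\dagger Z}
+\frac{\kappa\nu}{2}\Big(e^{i\phi}[X,b]\otimes\overline{[Z,b]}+e^{-i\phi}[X,b^\dagger]\otimes\overline{[Z,b^\dagger]}\Big).
\label{eq:Tdual}
\end{equation}
Expanding the commutators shows that this is the adjoint of a Lindblad generator,
\begin{align}
\cT_\phi\varrho&=-i[H\otimes\id-\id\otimes\bar H,\varrho]+\cD[K_1]\varrho+\cD[K_2]\varrho,\label{eq:mirror}\\
K_1&=\sqrt\kappa\,\big(\sqrt{n+1}\;b\otimes\id-\sqrt n\,e^{-i\phi}\,\id\otimes\bar b^\dagger\big),\qquad
K_2=\sqrt\kappa\,\big(\sqrt{n+1}\,e^{i\phi}\,\id\otimes\bar b-\sqrt n\;b^\dagger\otimes\id\big).\nonumber
\end{align}
We call $d\varrho/dt=\cT_\phi\varrho$ the \emph{mirror ME}.

Unequal times reduce to equal times. The projector $E_t$ onto the vacuum after time $t$ commutes with $\Delta$, and $E_t\,j_{t+\tau}(X)\Psi=j_t(e^{\tau\cL^\dagger}X)\Psi$. Set $\rho(t)=e^{t\cL}\rho_0$ and $\varrho_s(t)=e^{t\cT_{\beta s}}|\psi_s\rangle\langle\psi_s|$. Using $\int ds/\cosh\pi s=1$, Eq.~\eqref{eq:modular} becomes the exact finite-time formula
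\begin{equation}
\cF_{\rm joint}(T)=4\int_{-\infty}^\infty\frac{ds}{\cosh\pi s}\int_0^Tdt\,\Big(\Tr[\rho(t)\{O,Y_{T-t}\}]-\Tr[\varrho_s(t)(O\otimes\bar Y_{T-t}+Y_{T-t}\otimes\bar O)]\Big).
\label{eq:finite}
\end{equation}
Its long-time limit gives our main result.

\begin{theorem}\label{th:main}
Suppose that $\cT_0$ is mixing. Then every $\cT_\phi$ has a unique steady state $\varrho_\phi$. For every initial state, $\cF_{\rm joint}(T)=f_{\rm out}T+O(1)$ and $\cF_{\rm out}(T)=f_{\rm out}T+O(\ln T)$, where
\begin{equation}
f_{\rm out}=f_{\rm global}-4\int_{-\infty}^\infty\frac{ds}{\cosh\pi s}\,\Tr\big[\varrho_{\beta s}\,(O\otimes\bar Y+Y\otimes\bar O)\big].
\label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:mix} in Appendix~\ref{a:mixing}, $\varrho_s(t)$ converges exponentially to $\varrho_{\beta s}$, uniformly in $s$. The convergences $\rho(t)\to\rho_{ss}$ and $Y_t\to Y$ are also exponential. Equation~\eqref{eq:finite} then gives the claim for $\cF_{\rm joint}$. Appendix~\ref{a:discard} proves that $\cF_{\rm joint}-O(\ln T)\le\cF_{\rm out}\le\cF_{\rm joint}$.
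\end{proof}

\subsection{Interpretation in terms of a mirror system}

Equation~\eqref{eq:mirror} describes the system and a conjugate copy, driven by the two halves of a two-mode squeezed vacuum with relative phase $\phi$. The copy is only a device for the calculation and probes the inaccessible half of the bath. The information lost to the purification is the averaged zero-frequency correlation between $O$ and its mirror image.

The mirror model has vacuum inputs, so Eq.~\eqref{eq:global} applies to it with $O$ replaced by $O\otimes\id-\id\otimes\bar O$. Denote the resulting rate by $f_{\rm global}[\cT_\phi]$. Since the marginals of $\varrho_\phi$ are $\rho_{ss}$ and $\bar\rho_{ss}$, Eq.~\eqref{eq:main} can be rewritten as
\begin{equation}
f_{\rm out}=\frac12\int_{-\infty}^\infty\frac{ds}{\cosh\pi s}\,f_{\rm global}[\cT_{\beta s}] .
\end{equation}
This is the counterpart, for the optimal measurement, of the vacuum-input equivalence that Ref.~\cite{OAG} established for homodyne detection.

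\subsection{Range of validity}

The hypothesis of Theorem~\ref{th:main} can be checked from the spectrum of the $d^4\times d^4$ matrix $\cT_0$. The following criteria, proved in Appendix~\ref{a:mixing}, usually make this unnecessary.

\begin{proposition}\label{p:mix}
Let $\cL$ be mixing. Then $\cT_0$ is mixing if (a) $d=2$, or (b) the eigenvalues of $\rho_{ss}$ satisfy $p_ip_j\ne e^{-\beta}p_kp_l$ for all $i,j,k,l$.
\end{proposition}

Condition (b) is generic. The product of all the differences $p_ip_j-e^{-\beta}p_kp_l$ is a polynomial in $\rho_{ss}$, and hence a rational function of the real and imaginary parts of $H$ and $b$. It does not vanish identically, because $\rho_{ss}=\id/d$ for a mixing system with normal $b$.

Normal $b$ includes every Hermitian coupling $c$, such as that of a dispersive readout. In this case $K_1$ and $K_2$ are normal, so $\varrho_\phi=\id/d^2$, and $\Tr O=0$. The integral in Eq.~\eqref{eq:main} vanishes. For such couplings $f_{\rm out}=f_{\rm global}$ at every temperature, and access to the purification brings no gain in rate.

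\section{Frequency estimation in a squeezed-thermal bath}
\label{s:qubit}

We now take the model of Ref.~\cite{OAG}, with $H=\omega\sigma_y$, $c=\sigma_-$ and $\theta=0$. Define $\gamma_x=\mu\kappa e^{2r}/2$, $\gamma_y=\mu\kappa e^{-2r}/2$ and $\gamma_z=\gamma_x+\gamma_y$. The Bloch equations are
\begin{equation}
\cL^\dagger\sigma_x=-\gamma_x\sigma_x+2\omega\sigma_z,\qquad
\cL^\dagger\sigma_y=-\gamma_y\sigma_y,\qquad
\cL^\dagger\sigma_z=-\gamma_z\sigma_z-2\omega\sigma_x-\kappa\id .
\label{eq:bloch}
\end{equation}
They are stable, so Proposition~\ref{p:mix}(a) applies. Here $O=\sigma_y$ and $Y=\sigma_y/\gamma_y$, and $f_{\rm global}=16e^{2r}/(\kappa\mu)$ as found in Ref.~\cite{OAG}. Solving the mirror ME in Appendix~\ref{a:qubit}, we obtain
\begin{equation}
f_{\rm out}=\frac{16e^{2r}}{\kappa\mu}\left[1-\frac\nu\mu\int_{-\infty}^\infty\frac{\cos\beta s}{\cosh\pi s}\,C_{zz}(\beta s)\,ds\right].
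\label{eq:qubit}
\end{equation}
The function $C_{zz}(\phi)$ is given for all $\omega$ in Eq.~\eqref{eq:Czz}. At $\omega=0$ it reduces to
\begin{equation}
C_{zz}(\phi)=\frac1{\cosh^22r+\nu^2\sin^2\phi\,\sinh^22r}.
\end{equation}

Two limits show the role of squeezing. For $r=\omega=0$ the integral equals $\nu/\mu$, and so
\begin{equation}
f_{\rm out}=\frac{f_{\rm global}}{\mu^2}=\frac{16}{\kappa(2n+1)^3}.
\end{equation}
The global QFI thus overestimates the attainable information by the factor $(2n+1)^2$. For $r\to\infty$, at any fixed $\omega$ and $n$, we instead find
\begin{equation}
f_{\rm out}=f_{\rm global}\,\big[1-O(e^{-4r})\big].
\label{eq:larger}
\end{equation}
Besides raising the global rate, squeezing makes almost all of it available in the physical output.

We can now compare homodyne detection with the true quantum limit. The following bounds are proved in Appendix~\ref{a:hom}.

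\begin{theorem}\label{th:hom}
Consider the homodyne measurement of Ref.~\cite{OAG} on this qubit. For any fixed $\omega$, $n>0$ and initial state,
\begin{equation}
\liminf_{r\to\infty}\,\liminf_{T\to\infty}\frac{\cF_{\rm hom}(T)}{\cF_{\rm out}(T)}\ge\frac{\mu^2}{(\mu^2+2)^3}.
\end{equation}
If $\mu^2>8$, then also
\begin{equation}
\limsup_{r\to\infty}\,\limsup_{T\to\infty}\frac{\cF_{\rm hom}(T)}{\cF_{\rm out}(T)}\le\frac{4}{(\mu^2-8)^2}.
\end{equation}
\end{theorem}

Together with Eq.~\eqref{eq:larger} and $\cF_{\rm hom}\le\cF_{\rm out}$, the first bound proves that the homodyne rate is of order $e^{2r}$ at every temperature. For large $n$ the two bounds agree up to a factor that tends to four. They show that the homodyne rate is of order $e^{2r}/(\kappa\mu^5)$, whereas the field carries $16e^{2r}/(\kappa\mu)$. Already at $n=2$, homodyne detection collects less than $1.4\%$ of the available information in the limit of strong squeezing.

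\section{Conclusions}
\label{s:conclusions}

We have expressed the QFI rate of a squeezed-thermal output field through the steady states of a vacuum-input Lindblad equation for two copies of the system. This extends the approach of Ref.~\cite{OAG} from one detection scheme to the optimum over all of them. For a strongly squeezed qubit, the large thermal penalty of homodyne detection belongs mostly to the measurement, since the field retains almost all of the global QFI.

Some questions remain open. We do not know whether mixing of $\cL$ alone implies the hypothesis of Theorem~\ref{th:main} when $d>2$, although Eq.~\eqref{eq:finite} does not need that hypothesis. Parameters in the coupling or in the bath, and additional loss channels, are not covered. Finally, the observable constructed in Appendix~\ref{a:discard} is collective in time, and it would be useful to find a practical receiver that approaches it.

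\appendix

\section{Modular formula for the QFI}
\label{a:modular}

Let $G\in\cM$ be Hermitian, and define
\begin{equation}
\Phi_G(X)=-4\,{\rm Im}\langle G\Psi,X\Psi\rangle-\|X\Psi\|^2,\qquad \Theta=\frac{1-\Delta}{1+\Delta}.
\end{equation}
For an observable $X^S\in\cM$ and $X=U_T^\dagger X^SU_T$, we have $\partial_\omega\langle X^S\rangle_T=i\langle\Psi,[G_T,X]\Psi\rangle$. The functional in Eq.~\eqref{eq:def} therefore equals $\Phi_{G_T}(X)$. We show that
\begin{equation}
\sup_{X=X^\dagger\in\cM}\Phi_G(X)=4\|\Theta G\Psi\|^2=4\langle G\Psi,\Theta G\Psi\rangle .
\label{eq:sup}
\end{equation}
Equation~\eqref{eq:modular} then follows, because $\int ds\,e^{isx}/\cosh\pi s=\sech(x/2)$ gives $1-\Theta=\int ds\,\Delta^{1/2-is}/\cosh\pi s$.

Let $P$ project onto the support of $\rho_0$, and put $\sigma_s(G)=\rho_0^{is}e^{-i\beta sQ}Ge^{i\beta sQ}\rho_0^{-is}\in P\cM P$. Then $\sigma_s(G)\Psi=\Delta^{is}G\Psi$. The modular conjugation $J$ satisfies $J\cM J=\cM'$, $J\Psi=\Psi$, and $JA\Psi=\Delta^{1/2}A^\dagger\Psi$ for $A\in P\cM P$. Hence the Hermitian operator
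\begin{equation}
h=\int\frac{ds}{\cosh\pi s}\,J\sigma_s(G)J\in\cM'
\end{equation}
obeys $h\Psi=(1-\Theta)G\Psi$. Since $h$ commutes with every Hermitian $X\in\cM$, we have ${\rm Im}\langle h\Psi,X\Psi\rangle=0$. The Cauchy--Schwarz inequality now gives $\Phi_G(X)\le4\|(G-h)\Psi\|^2=4\|\Theta G\Psi\|^2$.

For the converse, take $0<\epsilon<1/2$ and the Hermitian operator
\begin{equation}
X_\epsilon=2\int_{|s|>\epsilon}\frac{\sigma_s(G)}{\sinh\pi s}\,ds+2i\big[PG(1-P)-(1-P)GP\big].
\label{eq:test}
\end{equation}
The identity $\int_{-\infty}^\infty ds\,\sin(sx)/\sinh\pi s=\tanh(x/2)$ and the bound $|\sin(sx)/\sinh\pi s|\le|x|/\pi$ give
\begin{equation}
\|X_\epsilon\Psi+2i\Theta G\Psi\|\le\frac{4\epsilon}{\pi}\|(\ln\Delta)PG\Psi\|,\qquad
\|X_\epsilon\|\le C\|G\|\ln(1/\epsilon).
\label{eq:testbounds}
\end{equation}
For the operators $G$ used in this paper, the photon-number estimate below Eq.~\eqref{eq:chaos} shows that $\|(\ln\Delta)PG\Psi\|\le Ce^{CT}$. Thus $X_\epsilon\Psi\to-2i\Theta G\Psi$ as $\epsilon\to0$. Taking this limit in ${\rm Im}\langle h\Psi,X_\epsilon\Psi\rangle=0$ proves the second equality in Eq.~\eqref{eq:sup}. It follows that $\Phi_G(X_\epsilon)\to4\|\Theta G\Psi\|^2$, which proves the first.

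\section{Mixing of the mirror master equation}
\label{a:mixing}

Let $(Z|X)$ be a positive semidefinite form on $M_d$ whose seminorm $|X|$ vanishes exactly on multiples of $\id$. Define
\begin{equation}
N_t(X)=\int d\zeta\;e^{-\beta q(\zeta)/2}\,|X_t(\zeta)|^2 .
\end{equation}
All such seminorms are equivalent, so exponential decay of $N_t$ does not depend on the choice.

\begin{lemma}\label{l:mix}
Let $\cL$ be mixing. Then $\cT_0$ is mixing if and only if $N_t(X)\le Ce^{-\gamma t}|X|^2$ for some $C,\gamma>0$. In that case all $\cT_\phi$ are mixing, with exponential convergence uniform in $\phi$.
\end{lemma}

\begin{proof}
Define $\varsigma$ by $\Tr[\varsigma\,X\otimes\bar Z]=(Z|X)$. By the Dyson series, $N_t(X)=\Tr[(e^{t\cT_0}\varsigma)\,X\otimes\bar X]$. Since $\Tr\varsigma=0$, mixing of $\cT_0$ implies the decay.

Conversely, $\cT_\phi^\dagger$ preserves $\mathcal V=M_d\otimes\id+\id\otimes M_d$, and acts there as $\cL^\dagger$ or its conjugate on each term. On the quotient by $\mathcal V$, the components of $e^{t\cT_\phi^\dagger}(X\otimes\bar Z)$ have the form
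\begin{equation}
\int d\zeta\;e^{(-\beta/2+i\phi)q(\zeta)}\,\lambda(X_t(\zeta))\,\overline{\lambda'(Z_t(\zeta))},
\end{equation}
where $\lambda$ and $\lambda'$ are linear functionals that vanish on $\id$. They are bounded by $C\sqrt{N_t(X)N_t(Z)}$. Hence zero is a simple eigenvalue of $\cT_\phi$, and the remaining eigenvalues have real part at most $-\gamma$, for every $\phi$. Uniform convergence follows from compactness of the circle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mix}]
The state $\rho_{ss}$ has full rank. Indeed, its support is invariant under $b$, $b^\dagger$ and $H$, so a nonzero orthogonal complement would carry a second steady state. In this proof we take $\rho_0=\rho_{ss}$.

Splitting records at time $1$ gives $N_{t+1}(X)=\int d\zeta\,e^{-\beta q(\zeta)/2}N_1(X_t(\zeta))$. By compactness and Lemma~\ref{l:mix}, it suffices to show that $N_1(X)<|X|^2$ for every $X\ne0$ with $\Tr[\rho_{ss}X]=0$. In each case below we show that $N_1(X)\le|X|^2$, and that equality forces
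\begin{equation}
[e^{t\cL^\dagger}X,b]=[e^{t\cL^\dagger}X,b^\dagger]=0\qquad(0\le t\le1).
\label{eq:commute}
\end{equation}
This is impossible. By analyticity Eq.~\eqref{eq:commute} would hold for all $t$, and only the empty record would remain in Eq.~\eqref{eq:chaos}. Then $\|(e^{t\cL^\dagger}X)\rho_{ss}^{1/2}\|_2=\|j_t(X)\Psi\|=\|X\rho_{ss}^{1/2}\|_2$ for all $t$, although $e^{t\cL^\dagger}X\to0$.

(a) Let $|X|$ be the Hilbert--Schmidt norm of the traceless part of $X$. We use the identity
\begin{equation}
\big(\cD[L]+\cD^\dagger[L]\big)X=-\tfrac12[L^\dagger,[L,X]]-\tfrac12[L,[L^\dagger,X]]+\tfrac12\{[L,L^\dagger],X\}.
\end{equation}
For traceless $2\times2$ matrices the anticommutator is a multiple of $\id$. Hence $2\,{\rm Re}(X|\cL^\dagger X)=-\frac{\kappa\mu}{2}(|[X,b]|^2+|[X,b^\dagger]|^2)$, and Eq.~\eqref{eq:Tdual} gives
\begin{equation}
\frac{dN_t(X)}{dt}=-\frac{\kappa(\mu-\nu)}{2}\int d\zeta\;e^{-\beta q(\zeta)/2}\Big(|[X_t(\zeta),b]|^2+|[X_t(\zeta),b^\dagger]|^2\Big)\le0 .
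\end{equation}
Since $\mu>\nu$, equality $N_1(X)=|X|^2$ forces the contribution of the empty record to vanish. This is Eq.~\eqref{eq:commute}.

(b) Write $\Delta_{ss}\xi=\rho_{ss}\xi\rho_{ss}^{-1}$. For a general $Z$, set $|Z|^2=\Tr[Z_0^\dagger\rho_{ss}^{1/2}Z_0\rho_{ss}^{1/2}]$ with $Z_0=Z-\Tr[\rho_{ss}Z]\id$. We follow the standard equality analysis for monotonicity~\cite{Petz}. By stationarity, $v:Z\rho_{ss}^{1/2}\mapsto j_1(Z)\Psi$ is an isometry. It satisfies $v^\dagger\Delta v=\Delta_{ss}$, because $\|\Delta^{1/2}j_1(Z)\Psi\|=\|j_1(Z^\dagger)\Psi\|$. Consequently $v^\dagger(\Delta+u)^{-1}v\ge(\Delta_{ss}+u)^{-1}$ for $u>0$. Inserting this into $\sqrt x=\pi^{-1}\int_0^\infty du\,u^{-1/2}[1-u/(x+u)]$, with $\xi=X\rho_{ss}^{1/2}$, we get
\begin{equation}
N_1(X)\le\langle v\xi,\Delta^{1/2}v\xi\rangle\le\langle\xi,\Delta_{ss}^{1/2}\xi\rangle=|X|^2 .
\end{equation}
Equality forces the resolvent expectations to agree for all $u$. The spectral measure of $\Delta$ in $v\xi$ then equals that of $\Delta_{ss}$ in $\xi$, and is supported on the ratios $p_i/p_k$. On the one-photon sector the eigenvalues of $\Delta$ are $e^{\mp\beta}p_l/p_j$, which differ from all these ratios by (b). The one-photon component of $v\xi$ must therefore vanish, which is Eq.~\eqref{eq:commute}.
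\end{proof}

\section{Discarding the system}
\label{a:discard}

We first show that the output field alone reproduces the initial observables of the system.

\begin{lemma}\label{l:recover}
Let $\cT_0$ be mixing, and let $V\in M_d$ be Hermitian and unitary. For every $\tau>0$ there is a Hermitian $R\in\cN_{[0,\tau]}$, with $\|R\|\le1$, such that
\begin{equation}
\|(U_\tau^\dagger RU_\tau-V)\,\chi\otimes\Omega\|\le Ce^{-\gamma\tau}\|\chi\|
\end{equation}
for every vector $\chi$ of the system and any auxiliary space.
\end{lemma}

\begin{proof}
Work on the interval $[0,\tau]$, and let $\Psi_0=\id/\sqrt d\otimes\Omega$, $\eta=U_\tau\Psi_0$ and $\eta'=U_\tau V\Psi_0$. We compare the states that $\eta$ and $\eta'$ define on the commutant of $\id\otimes\cN_{[0,\tau]}$. A contraction in this commutant is a sum of $d^4$ terms $e\,e'\otimes J_0hJ_0$. Here $e$ and $e'$ are left and right multiplications by matrix units, $J_0$ is the modular conjugation of the field, and $h\in\cN_{[0,\tau]}$ is a contraction. Both $e'$ and $J_0hJ_0$ commute with $U_\tau$.

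Write $j_\tau(e)=\id\otimes y+\sum_aF_a\otimes z_a$, where the $F_a$ form an orthonormal basis of traceless matrices. The term $\id\otimes y$ commutes with $V$, so it contributes equally to the two states. For the other terms,
\begin{equation}
|\langle\Omega,z_aJ_0hJ_0\Omega\rangle|=|\langle e^{-\beta Q/2}h\Omega,z_a\Omega\rangle|\le\|e^{-\beta Q/4}z_a\Omega\| ,
\end{equation}
where we used $\|e^{-\beta Q/4}h\Omega\|^2\le\|h\Omega\|\,\|h^\dagger\Omega\|\le1$. By Eq.~\eqref{eq:chaos}, $\sum_a\|e^{-\beta Q/4}z_a\Omega\|^2=N_\tau(e)$ for the Hilbert--Schmidt seminorm. Lemma~\ref{l:mix} then shows that the two states differ in norm by at most $\delta=Ce^{-\gamma\tau}$.

We now use two known results. The root fidelity of two vector states on a von Neumann algebra equals $\sup|\langle\eta',R\eta\rangle|$, taken over contractions $R$ in its commutant~\cite{Alberti}. It is at least $1-\delta/2$ when their norm distance is at most $\delta$~\cite{Bures}. Hence some contraction $R\in\cN_{[0,\tau]}$ satisfies ${\rm Re}\langle\Psi_0,VU_\tau^\dagger RU_\tau\Psi_0\rangle\ge1-\delta$.

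The state $\Psi_0$ is tracial on the system, so replacing $R$ by $R^\dagger$ conjugates this expectation. We may therefore replace $R$ by its Hermitian part. Then $\|(U_\tau^\dagger RU_\tau-V)\Psi_0\|^2\le2\delta$. Passing from the maximally entangled vector to any unit vector $\chi$ multiplies this bound by at most $d$.
\end{proof}

Now let $\tau=c_1\ln T$ and $\ell=T-\tau$, with $c_1$ a large constant. Define $G'=G_\ell+j_\ell(Y_\tau)\in M_d\otimes\cN_{[0,\ell]}$, so that $G'\Psi=E_\ell G_T\Psi$. The projector $E_\ell$ commutes with $\Theta$, and $\|\Theta\|\le1$. Moreover,
\begin{equation}
\|(1-E_\ell)G_T\Psi\|^2\le\|(G_T-G_\ell)\Psi\|^2=\int_\ell^Tdt\,\Tr[\rho(t)\{O,Y_{T-t}\}]\le C\tau .
\end{equation}
Equation~\eqref{eq:sup} thus gives $4\|\Theta G'\Psi\|^2\ge\cF_{\rm joint}(T)-C\tau$.

Let $X\in M_d\otimes\cN_{[0,\ell]}$ be the operator~\eqref{eq:test} built from $G'$, with $\epsilon=e^{-c_2T}$ and $c_2$ large. Since $\|G'\|\le CT$, Eq.~\eqref{eq:testbounds} yields $\|X\|\le CT^2$ and $\|X\Psi+2i\Theta G'\Psi\|\le T^{-2}$. As $X\Psi=E_\ell X\Psi$, it follows that
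\begin{equation}
\Phi_{G_T}(X)=\Phi_{G'}(X)\ge\cF_{\rm joint}(T)-C\tau-o(1).
\end{equation}

Choose a real basis $V_a$ of the Hermitian matrices that consists of unitaries. We can expand $U_\ell XU_\ell^\dagger=\sum_aV_a\otimes X_a$, with Hermitian $X_a\in\cN_{[0,\ell]}$ and $\|X_a\|\le CT^2$. Let $R_a\in\cN_{[\ell,T]}$ be the operator of Lemma~\ref{l:recover} for $V_a$, shifted in time. Then $X_{\rm out}=\sum_aX_aR_a$ is a Hermitian observable of the output field alone.

Write $U_T=WU_\ell$, where $W\in M_d\otimes\cN_{[\ell,T]}$ commutes with each $X_a$. The vector $U_\ell\Psi$ is in the vacuum after time $\ell$. Therefore $X'=U_T^\dagger X_{\rm out}U_T$ satisfies
\begin{equation}
\|(X'-X)\Psi\|=\Big\|\sum_aX_a(W^\dagger R_aW-V_a)U_\ell\Psi\Big\|\le CT^2e^{-\gamma\tau}\le T^{-2}
\end{equation}
for sufficiently large $c_1$ and $T$. The value $\Phi_{G_T}(X)$ depends only on the vector $X\Psi$, and both $\|G_T\Psi\|$ and $\|X\Psi\|$ are $O(T)$. We conclude that
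\begin{equation}
\cF_{\rm out}(T)\ge\Phi_{G_T}(X')\ge\cF_{\rm joint}(T)-O(\ln T).
\end{equation}

\section{Steady state of the qubit mirror master equation}
\label{a:qubit}

Here $b=(e^{-r}\sigma_x-ie^r\sigma_y)/2$. Put $u=(\nu/\mu)\cos\phi$, $v=-\kappa\nu\sin\phi$ and $\Lambda_j=\frac i2[\sigma_j,\cdot\,]$. On the basis $\sigma_j\otimes\bar\sigma_k$, the last term of Eq.~\eqref{eq:Tdual} acts as
\begin{equation}
2u(\gamma_y\,\Lambda_x\otimes\Lambda_x+\gamma_x\,\Lambda_y\otimes\Lambda_y)+v(\Lambda_x\otimes\Lambda_y-\Lambda_y\otimes\Lambda_x).
\end{equation}
Equation~\eqref{eq:bloch} gives the steady-state means $x_0=-2\omega\kappa/D$, $y_0=0$ and $z_0=-\kappa\gamma_x/D$, where $D=\gamma_x\gamma_z+4\omega^2$.

Let $C_{jk}=\Tr[\varrho_\phi\,\sigma_j\otimes\bar\sigma_k]$. The nine stationarity equations are consistent with $C_{zx}=C_{xz}$, $C_{yx}=-C_{xy}$ and $C_{yz}=-C_{zy}$. Their solution is unique, so these relations hold. With $\alpha_0=\gamma_x+2\gamma_y(1-u)>0$, the remaining equations are
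\begin{align}
C_{yy}&=uC_{zz},&
\gamma_xC_{xx}&=u\gamma_xC_{zz}+2\omega C_{xz},\nonumber\\
\gamma_zC_{xy}&=2\omega C_{zy}+vC_{zz},&
\alpha_0C_{zy}&=-2\omega C_{xy}-vC_{xz},
\end{align}
and
\begin{align}
\gamma_zC_{zz}&=-\kappa z_0-2\omega C_{xz}+u(\gamma_yC_{yy}+\gamma_xC_{xx})+vC_{xy},\nonumber\\
[\gamma_x(1+2u)+\gamma_z]C_{xz}&=-\kappa x_0+2\omega(C_{zz}-C_{xx})-vC_{zy}.
\end{align}
Using the first four equations in the last two leaves $\alpha_1C_{zz}+\alpha_2C_{xz}=-\kappa z_0$ and $\alpha_2C_{zz}-\alpha_3C_{xz}=\kappa x_0$, where
\begin{gather}
\lambda=\frac{v^2}{\gamma_z\alpha_0+4\omega^2},\qquad
\alpha_1=\gamma_z(1-u^2)-\lambda\alpha_0,\qquad
\alpha_2=2\omega(1-u+\lambda),\nonumber\\
\alpha_3=\gamma_x(1+2u)+\gamma_z(1-\lambda)+4\omega^2/\gamma_x .
\end{gather}
Hence
\begin{equation}
C_{zz}(\phi)=\frac{\kappa^2(\gamma_x\alpha_3-2\omega\alpha_2)}{D\,(\alpha_1\alpha_3+\alpha_2^2)} .
\label{eq:Czz}
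\end{equation}
The trace in Eq.~\eqref{eq:main} equals $2C_{yy}/\gamma_y=2uC_{zz}/\gamma_y$, and $f_{\rm global}=8/\gamma_y$. This gives Eq.~\eqref{eq:qubit}.

As $r\to\infty$, we have $\lambda\to0$, $\alpha_1\sim\gamma_x(1-u^2)$, $\alpha_2=O(1)$ and $\alpha_3\sim2\gamma_x(1+u)$. These estimates are uniform in $\phi$, because $|u|\le\nu/\mu<1$. Thus $C_{zz}\sim\kappa^2/[\gamma_x^2(1-u^2)]=O(e^{-4r})$, which proves Eq.~\eqref{eq:larger}.

\section{Bounds on the homodyne Fisher information}
\label{a:hom}

The monitored operator of Ref.~\cite{OAG} is $A_m=(g\sigma_x-ik\sigma_y)/2$, with $g^2=\kappa/(\mu e^{2r})$, $k^2=\kappa\mu e^{2r}$ and $gk=\kappa$. The record is $dy_t=gx\,dt+dw_t$, and the conditional Bloch components $x$ and $z$ obey the closed equations
\begin{align}
dx&=\big(-\tfrac12k^2x+2\omega z\big)dt+B_x\,dw,& B_x&=kz+g(1-x^2),\nonumber\\
dz&=\big(-\tfrac12(k^2+\mu^2g^2)z-2\omega x-\kappa\big)dt+B_z\,dw,& B_z&=-kx-gxz .
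\end{align}
Their derivatives $x'$ and $z'$ with respect to $\omega$, at fixed record, start at zero and satisfy
\begin{align}
dx'&=\big(-\tfrac12k^2x'+2\omega z'+2z-gx'B_x\big)dt+(kz'-2gxx')\,dw,\nonumber\\
dz'&=\big(-\tfrac12(k^2+\mu^2g^2)z'-2\omega x'-2x-gx'B_z\big)dt-(kx'+gzx'+gxz')\,dw .
\end{align}
These equations are linear with bounded coefficients, so all moments are finite. Write $\overline f=T^{-1}\int_0^Tdt\,\mathbb E f_t$. The FI formula of Ref.~\cite{OAG} reads $\cF_{\rm hom}/T=g^2\,\overline{x'^2}$, and $f_{\rm global}=16/(\mu^2g^2)$.

We consider the rotation-invariant quantities $S=x^2+z^2\le1$, $I=zx'-xz'$ and $W=x'^2+z'^2$. In their It\^o drifts, all terms proportional to $k^2$, $gk$ or $\omega$ cancel:
\begin{align}
{\rm drift}(S)&=g^2\big[(1-x^2)^2+x^2z^2-\mu^2z^2\big],\label{eq:dS}\\
{\rm drift}(I)&=2S-\tfrac12\mu^2g^2I+g^2x\big[xzx'+(1-x^2)z'\big],\label{eq:dI}\\
{\rm drift}(W)&=4I-\mu^2g^2z'^2+g^2\big[(6x^2+z^2-2)x'^2+4xzx'z'+x^2z'^2\big].\label{eq:dW}
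\end{align}
Below, $o(1)$ denotes a quantity that vanishes when $T\to\infty$ and then $r\to\infty$. Constants are uniform in $r\ge0$.

The drift of $x^2$ is $k^2(z^2-x^2)+O(1)$, so $\overline{x^2}=\overline{z^2}+o(1)$. We average Eq.~\eqref{eq:dS} and use $1-2x^2\le(1-x^2)^2+x^2z^2\le1$ to find
\begin{equation}
\frac2{\mu^2+2}-o(1)\le\overline S\le\frac2{\mu^2}+o(1).
\label{eq:Sbound}
\end{equation}
The drifts of $x'^2$ and $z'^2$ are $\pm k^2(z'^2-x'^2)+O(1+W)$. Both processes are nonnegative and start at zero, so both averaged drifts are nonnegative. Hence
\begin{equation}
\big|\overline{x'^2}-\overline{z'^2}\big|\le Ck^{-2}(1+\overline W).
\label{eq:equi}
\end{equation}

For the lower bound, note that $I^2\le SW$, and that $W$ is at most the QFI of the conditional state. By data processing~\cite{Albarelli2018}, $\mathbb EW_T\le\cF_{\rm joint}(T)=O(T)$, and so $\mathbb EI_T/T\to0$. The last bracket in Eq.~\eqref{eq:dI} is at most $\sqrt W$ in modulus. Averaging that equation and applying the Cauchy--Schwarz inequality gives
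\begin{equation}
2\overline S\le g^2\big(\tfrac12\mu^2+1\big)\sqrt{\overline S\;\overline W}+o(1).
\end{equation}
With Eq.~\eqref{eq:Sbound}, this yields $g^4\overline W\ge32/(\mu^2+2)^3-o(1)$. In particular $\overline W$ diverges with $r$, so Eq.~\eqref{eq:equi} shows that $\overline{x'^2}$ and $\overline{z'^2}$ both equal $\frac12\overline W[1+o(1)]$. Therefore
\begin{equation}
\frac{\cF_{\rm hom}}{Tf_{\rm global}}=\frac{\mu^2}{32}\,g^4\overline W\,[1+o(1)]\ge\frac{\mu^2}{(\mu^2+2)^3}-o(1).
\label{eq:ratio}
\end{equation}

For the upper bound, the bracket in Eq.~\eqref{eq:dW} is at most $4W$. This follows from $6-6x^2-z^2\ge5z^2$ and $4-x^2\ge3$, whose product is at least $4x^2z^2$. The averaged drift of $W$ is nonnegative, so
\begin{equation}
g^2\big[\tfrac12\mu^2-4-o(1)\big]\overline W\le4\sqrt{\overline S\;\overline W}.
\end{equation}
For $\mu^2>8$, Eq.~\eqref{eq:Sbound} now gives $g^4\overline W\le128/[\mu^2(\mu^2-8)^2]+o(1)$. The ratio in Eq.~\eqref{eq:ratio} is then at most $4/(\mu^2-8)^2+o(1)$. Finally, $\cF_{\rm out}/(Tf_{\rm global})=1+o(1)$ by Theorem~\ref{th:main} and Eq.~\eqref{eq:larger}. This completes the proof of Theorem~\ref{th:hom}.

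\end{document}
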